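\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}

\title{Seeds of $q$-Painlev\'e type via lattice width}
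\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof that the seeds of $q$-Painlev\'e type form ten mutation equivalence classes. We represent a seed by a lattice polygon and minimize the lattice width in its class. The edges next to a highest vertex show that the minimum is two, except for one class, represented by a triangle of width three. From the resulting normal forms we also obtain the embedding of Sakai's groups of Cremona isometries into cluster modular groups.
\end{abstract}

\section{Introduction}

Sakai \cite{Sakai} attached to each $q$-Painlev\'e equation a family of rational surfaces with an anticanonical cycle, and obtained the equation from the Cremona isometries of the Picard lattice. There are ten families, labeled by a symmetry type $R^\perp$. Bershtein, Gavrylenko, and Marshakov \cite{BGM} expressed these isometries by quiver mutations. Mizuno \cite{Miz1} explained the connection through the toric models of Gross, Hacking, and Keel \cite{GHK}. A seed in $\ZZ^2$ prescribes a blowup of a toric surface, and it is of $q$-Painlev\'e type when the lattice orthogonal to the boundary is negative semi-definite and degenerate.

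Our aim is to give short proofs of the two main theorems of \cite{Miz1}. The notation is recalled in Section \ref{sec:prelim}.

\begin{theorem}[See Section \ref{sec:two}]\label{thm:A}
The ten seeds in Table \ref{tab:seeds} are of $q$-Painlev\'e type and have the indicated symmetry types. Every seed of $q$-Painlev\'e type is mutation equivalent to exactly one of them.
\end{theorem}

\begin{theorem}[See Section \ref{sec:cremona}]\label{thm:B}
Let $\bi$ be a free cover of a seed of $q$-Painlev\'e type with symmetry type $R^\perp$. There is an injective homomorphism $\Cr(R^\perp)^{\mathrm{op}}\to\Gamma_\bi$ under which $g\in\Cr(R^\perp)$ acts by
\[
z^\alpha\mapsto z^{\sgn(g)\,g(\alpha)}\qquad(\alpha\in K),
\]
where the sign is determined by $q\mapsto q^{\sgn(g)}$.
\end{theorem}

The resulting action on the cluster Poisson variety $\mathcal X_\bi$ is the cluster realization of the $q$-Painlev\'e systems.

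\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
$R^\perp$ & seed & polygon, or its vertices\\ \hline
$E_8^{(1)}$ & $(0,1)^6,(-1,0),(0,-1)^3,(1,0)$ & $[-3,3]\times[-2,1]$\\
$E_7^{(1)}$ & $(0,1)^4,(-1,0),(0,-1)^2,(1,0)^3$ & $[-3,1]\times[-2,1]$\\
$E_6^{(1)}$ & $(0,1)^3,(-1,0),(0,-1)^3,(1,0)^2$ & $[-2,1]\times[-1,1]$\\
$E_5^{(1)}$ & $(0,1)^2,(-1,0)^2,(0,-1)^2,(1,0)^2$ & $[-1,1]\times[-1,1]$\\
$E_4^{(1)}$ & $(0,1),(-1,1),(-1,0),(0,-1)^2,(1,0)^2$ & $(1,1),(0,1),(-1,0),(-1,-1),(1,-1)$\\
$E_3^{(1)}$ & $\pm(0,1),\pm(-1,1),\pm(1,0)$ & $\pm(1,1),\pm(0,1),\pm(1,0)$\\
$E_2^{(1)}$ & $(-1,2),(-1,0),(0,-1),(1,-1),(1,0)$ & $(1,1),(-1,0),(-1,-1),(0,-1),(1,0)$\\
$E_1^{(1)}$ & $(-1,2),(-1,-1),(1,-1),(1,0)$ & $(1,1),(-1,0),(0,-1),(1,0)$\\
$E_1^{(1)'}$ & $\pm(-1,2),\pm(1,0)$ & $\pm(1,1),\pm(1,0)$\\
$E_0^{(1)}$ & $(-1,2),(-1,-1),(2,-1)$ & $(1,1),(-1,0),(0,-1)$
\end{tabular}
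\caption{The seeds of \cite[Figure 1]{Miz1} and their $T$-polygons. Exponents are multiplicities.}
\label{tab:seeds}
\end{table}

The difficulty in Theorem \ref{thm:A} is to show that there are no further classes. In \cite{Miz1} this is imported from the classification of $T$-polygons by Kasprzyk, Nill, and Prince \cite{KNP}, who enumerate the polygons that are minimal under mutation. Lutz \cite{Lutz} found a simpler, geometric proof of that classification. It uses Friedman's classification of deformation types of anticanonical pairs, the Torelli theorem for such pairs, and the Sarkisov-type factorization theorem of Hacking and Keating \cite[Proposition 3.27]{HK}.

We need none of these results. We choose a polygon of least \emph{lattice width} in a mutation class, and look at the edges next to a highest vertex. Either the width is two, or the polygon is one particular triangle (Proposition \ref{prop:descent}). The polygons of width two can be written down at once. Apart from the translation from seeds to polygons, which uses the Hodge index theorem, the reduction takes place entirely in $\ZZ^2$. In particular, it reproves the classification of $T$-polygons.

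Theorem \ref{thm:B} is proved in \cite{Miz1} by giving generators for each of the ten types and checking their relations. Mizuno \cite{Miz2} has recently obtained a stronger statement from a combinatorial Sarkisov program. We deduce it from our normal forms, with two kinds of generators and no relations to check.

\begin{remark}
The correspondence between seeds and polygons is due to \cite{Miz1}, and the mutation of polygons to \cite{ACGK}. We reprove the parts that we use. Width is the degree on the fibers of a toric ruling, so minimizing it is in the spirit of the Noether--Fano method behind \cite{HK}. In Section \ref{sec:cremona}, the reflections are those of \cite{BGM}, and the flips are modeled on the QRT involutions \cite{Du}. Injectivity is also proved by comparing blowups in \cite{Miz2}. The new ingredient is the argument of Section \ref{sec:width}.
\end{remark}

Section \ref{sec:prelim} collects the definitions. Section \ref{sec:class} proves Theorem \ref{thm:A}, and Section \ref{sec:cremona} proves Theorem \ref{thm:B}.

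\section{Preliminaries on seeds and surfaces}\label{sec:prelim}

\paragraph*{Seeds and mutations}
Write $(m,p)\wedge(m',p')=mp'-pm'$ and $[x]_+=\max(x,0)$. A \emph{seed} is a finite multiset $\bs=\{w_1,\dots,w_n\}$ of primitive vectors of $\ZZ^2$ that spans $\RR^2$. For a sign $\varepsilon$, put
\[
\mu_w^\varepsilon(u)=u+[\varepsilon\,u\wedge w]_+\,w .
\]
The \emph{mutation} at $w_k$ replaces $w_k$ by $-w_k$ and every other $w_i$ by $\mu^\varepsilon_{w_k}(w_i)$. \emph{Mutation equivalence} is generated by mutations and $GL_2(\ZZ)$. It preserves $n$ and the index of the sublattice spanned by $\bs$.

\paragraph*{Surfaces}
Choose a smooth complete fan $\Sigma$ whose primitive ray generators $u_\rho$ include the $w_i$. Let $\bar Y$ be its toric surface, with toric divisors $\bar D_\rho$. Blow up distinct points $p_i$, with $p_i$ in the interior of the divisor of $w_i$. We obtain a surface $Y$ with exceptional curves $E_i$ and an anticanonical cycle $D=\sum D_\rho$, where $D_\rho=\bar D_\rho-\sum_{w_i=u_\rho}E_i$ in $\Pic(Y)$. Let $D^\perp\subset\Pic(Y)$ be the orthogonal complement of the $D_\rho$.

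\begin{definition}
The seed $\bs$ is \emph{of $q$-Painlev\'e type} if $D^\perp$ is negative semi-definite but not negative definite. In that case, contract $(-1)$-components of the boundary until none is left, obtaining $(Y^\flat,D^\flat)$. If $D^\flat$ has $d$ components, the \emph{symmetry type} is $E_{9-d}^{(1)}$. A prime is added when $d=8$ and $D^\perp$ contains a \emph{root}, that is, a class of square $-2$.
\end{definition}

The group $L=\Pic(Y)/\sum\ZZ D_\rho$ is generated by the $E_i$, with the relations $\sum\langle w_i,x\rangle E_i=0$ for $x\in\ZZ^2$. Since $\Pic(Y)$ is unimodular, $D^\perp=\Hom(L,\ZZ)$. Thus, with $e_i$ the standard basis of $\ZZ^n$, we identify
\begin{equation}\label{eq:K}
D^\perp\cong K_\ZZ=\Bigl\{\sum a_ie_i\in\ZZ^n \Bigm| \sum a_iw_i=0\Bigr\},\qquad
\alpha\mapsto\sum(\alpha\cdot E_i)\,e_i .
\end{equation}
For example, let $e,e'$ belong to seed vectors $(1,s),(-1,s')$ with $s+s'\ge0$, and let $e_1,\dots,e_r$ belong to copies of $(0,-1)$. The triangle of height one with these outer normals defines a class of square $s+s'$ on $\bar Y$. Hence
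\begin{equation}\label{eq:square}
\Bigl(\ell(e+e')+\sum_{i=1}^r a_ie_i\Bigr)^2=(s+s'-2)\ell^2-\sum_{i=1}^r a_i^2
\qquad\text{if }\ \sum_{i=1}^r a_i=(s+s')\ell .
\end{equation}
If $\pm u$ generate rays of $\Sigma$, the fiber of the ruling with sections $D_{\pm u}$ has class
\begin{equation}\label{eq:fiber}
F_u=\sum[u\wedge w_i]_+E_i=\sum[w_i\wedge u]_+E_i\qquad\text{in }L .
\end{equation}

\paragraph*{Cluster modular groups}
Define $\psi:\QQ^n\to\QQ^2$ by $\psi(e_i)=w_i$. Put $N=\psi^{-1}(\ZZ^2)$, $K=\ker\psi$, and $\{\nu,\nu'\}=\psi(\nu)\wedge\psi(\nu')$. Up to isomorphism, the \emph{free cover} of $\bs$ is $\bi=\{e_1,\dots,e_n\}\subset N$. There are two kinds of elementary birational maps between the schemes $\Spec\CC[N]$.
\begin{itemize}
\item A mutation sets $e_k'=-e_k$ and $e_i'=e_i+[\varepsilon\{e_i,e_k\}]_+e_k$ for $i\ne k$. It pulls $z^\nu$ back to $z^\nu(1+z^{\varepsilon e_k})^{-\{\nu,e_k\}}$.
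\item An isomorphism is given by $\bar\sigma\in GL_2(\ZZ)$ and a bijection $\tau$ with $\bar\sigma(w_i)=w'_{\tau(i)}$. With $\sigma(e_i)=e'_{\tau(i)}$, it pulls $z^\nu$ back to $z^{\det(\bar\sigma)\sigma^{-1}(\nu)}$.
\end{itemize}
A \emph{cluster transformation} $\bc$ is a composition of these, and $\sgn(\bc)$ is the product of the determinants that occur. The \emph{cluster modular group} $\Gamma_\bi$ consists of the cluster transformations from $\bi$ to itself, two being identified when their birational maps agree. It acts on the variety $\mathcal X_\bi$ glued from all the charts $\Spec\CC[N]$.

For an injective homomorphism $\phi:K\to\RR_{>0}$, let $T_\phi$ be the fiber of $\Spec\CC[N]\to\Spec\CC[K]$ over $\phi$. Compactify this torus to $\bar Y$ so that $z^\nu$ has order $\psi(\nu)\wedge u_\rho$ along $\bar D_\rho$, and let $p_i$ be the point where $z^{e_i}=-1$. In suitable coordinates a mutation is $(x,y)\mapsto(x(1+y),y)$, an elementary transformation of a ruled surface. This gives the following standard fact.

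\begin{lemma}[{\cite[Section 3]{GHK}}]\label{lem:elm}
Let $\mu=\mu^\varepsilon_{w_k}$, suppose that $\pm w_k$ generate rays of $\Sigma$, and use the fan $\mu(\Sigma)$ for the mutated seed. The mutation of $T_\phi$ extends to an isomorphism $Y\to Y'$. It identifies $D_u$ with $D'_{\mu(u)}$, $E_i$ with $E_i'$ for $i\neq k$, and the class $F_{w_k}-E_k$ with $E_k'$.
\end{lemma}

By \eqref{eq:fiber}, we have $\sum E_i\otimes e_i=\sum E_i'\otimes e_i'$ in $L\otimes N$. So mutations respect the identification \eqref{eq:K}, including the intersection form.

\section{Lattice width and the classification of seeds}\label{sec:class}

\subsection{Seeds and $T$-polygons}

For a convex lattice polygon $P\subset\RR^2$, put $h(u)=\max_{x\in P}\langle u,x\rangle$. We call $h(u)$ the \emph{height} of $u$, and $h(u)+h(-u)$ the \emph{width} of $P$ in the direction $u$.

\begin{definition}
We call $P$ a \emph{$T$-polygon} if $0$ is an interior point, the vertices are primitive, and each edge, with primitive outer normal $w$, has lattice length $m_wh(w)$ for an integer $m_w$. The \emph{seed of $P$} consists of these normals $w$, with multiplicities $m_w$.
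\end{definition}

\begin{lemma}\label{lem:polygon}
A seed is of $q$-Painlev\'e type if and only if it is the seed of a $T$-polygon.
\end{lemma}

\begin{proof}
Let $m_\rho$ be the multiplicity of $u_\rho$ in $\bs$. For $Z=\sum c_\rho D_\rho$ and $\bar Z=\sum c_\rho\bar D_\rho$ we have
\[
Z\cdot D_\rho=\bar Z\cdot\bar D_\rho-m_\rho c_\rho .
\]
A nef toric divisor $\bar Z$ corresponds to a lattice polytope with $h(u_\rho)=c_\rho$, whose face with outer normal $u_\rho$ has length $\bar Z\cdot\bar D_\rho$ \cite[Chapter 6]{CLS}. So the divisors $Z\in D^\perp$ with all $c_\rho>0$ correspond to the lattice polygons with $0$ in the interior whose edges have normals $u_\rho$ and lengths $m_\rho h(u_\rho)$. Consecutive vertices of such a polygon are related by a unimodular map $x\mapsto x+m_\rho\langle u_\rho,x\rangle u_\rho^\perp$. Hence all vertices have the same divisibility, and a rescaling gives a $T$-polygon. It remains to show that such a $Z$ exists exactly when $\bs$ is of $q$-Painlev\'e type.

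If $Z$ exists, then $Z^2=0$, and $Z\ne0$ because $Z\cdot E_i>0$. By the Hodge index theorem $Z^\perp$ is negative semi-definite, and $Z\in D^\perp\subset Z^\perp$.

Conversely, let $D^\perp$ be negative semi-definite with a nonzero isotropic vector $Z$. Then $Z$ is orthogonal to $D^\perp$, so after scaling $Z=\sum c_\rho D_\rho$. The span of the $D_\rho$ lies in $Z^\perp$, and is therefore negative semi-definite. Write $Z=Z_+-Z_-$ with $Z_\pm$ effective and without common components. We may assume $Z_+\neq0$. Since $Z_+^2=Z_+\cdot Z_-\ge0$, we get $Z_+^2=0$, and so $Z_+\cdot D_\rho=0$ for all $\rho$. As $D$ is connected, $Z_+$ contains every component.
\end{proof}

Put $\delta=\sum h(u_\rho)D_\rho$, which corresponds to $\sum h(w_i)e_i\in K_\ZZ$, and put $q=z^\delta$.

\begin{lemma}\label{lem:flat}
The map $Y\to Y^\flat$ contracts exactly the $D_\rho$ with $h(u_\rho)\ge2$. The class $\delta$ is the pullback of $D^\flat$, and $n+d=12$.
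\end{lemma}

\begin{proof}
Since $\delta\in D^\perp$, it descends under each contraction, and the coefficient of the contracted curve is the sum of those of its two neighbors. If $d\ge2$, the remaining coefficients satisfy $c_{j-1}+c_{j+1}=-D_j^2c_j\ge2c_j$ around a cycle, so they are equal. Their common value is $1$, also for $d=1$, because the vertices are primitive. Thus the canonical class of $Y^\flat$ has square $0$, and its Picard number $n+d-2$ equals $10$.
\end{proof}

The \emph{right side} of $P$ is the union of the edges whose outer normal $(m,p)$ has $m>0$. The \emph{left side} is defined by $m<0$. Going down the right side, each seed vector $(m,p)$ contributes the segment $h(m,p)\cdot(p,-m)$. Therefore
\begin{equation}\label{eq:drop}
\sum_{(m,p)\in\bs,\ m>0}m\,h(m,p)=h(0,1)+h(0,-1).
\end{equation}

\begin{lemma}\label{lem:mutation}
Let $\bs$ be the seed of a $T$-polygon $P$, let $w\in\bs$, and let $\mu=\mu_w^\varepsilon$. The mutated seed is the seed of a $T$-polygon $P'$ with $h'(\mu(u))=h(u)$ for all $u$.
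\end{lemma}

\begin{proof}
Choose coordinates in which $w=(0,-1)$ and $\mu(m,p)=(m,p-[m]_+)$. If $P$ is given by $-a\le y\le b$ and $l(y)\le x\le r(y)$, define $P'$ by $-a\le y\le b$ and $l(y)\le x\le r(y)+y$. The bottom edge, whose length is at least $a$, loses length $a$, and the top gains length $b$. The concave function $r(y)+y-l(y)$ is nonnegative at both ends, so $P'$ is a convex polygon, again with $0$ in its interior. The left side is unchanged. The right side is moved by $(x,y)\mapsto(x+y,y)$, which preserves lengths, heights and primitivity, and acts on normals by $\mu$.
\end{proof}

\begin{corollary}\label{cor:triangle}
Let $u_1,u_2$ be a basis of $\ZZ^2$ such that $w=-u_1-u_2$ belongs to the seed of $P$. Then a mutation of $P$ has width $h(u_1)+h(u_2)$ in the direction $u_1$.
\end{corollary}

\begin{proof}
For one choice of sign, $\mu_w^\varepsilon$ fixes $u_1$ and sends $u_2$ to $u_2+w=-u_1$.
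\end{proof}

\subsection{Polygons of least width}\label{sec:width}

Let $\Delta$ be the $T$-polygon with vertices $(1,2)$, $(4,-1)$, $(-5,-1)$. Its seed is $(1,1)$, $(-1,2)$, $(0,-1)^9$.

\begin{lemma}\label{lem:side}
Let $P$ be a $T$-polygon with $a=h(0,-1)\le b=h(0,1)$. Suppose that its top is a single vertex $(v,b)$ with $0<v<b$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $h(1,0)=v$.
\item[(ii)] $v=a$, and the right side is one edge with normal $(1,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (i) fails. Then the first segment of the right side moves to the right, so its normal $(m,p)$ has $m,p\ge1$. Its height is $mv+pb>b$. The sum \eqref{eq:drop} is at most $2b$, so $m=p=1$, and the segment ends at $(2v+b,-v)$. A second segment would have a normal $(m',p')$ with $m'\ge1$ and $p'\le m'$. Its height would be $m'(2v+b)-p'v>b$, contradicting \eqref{eq:drop}. Hence the right side ends here, and $v=a$.
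\end{proof}

\begin{proposition}\label{prop:descent}
Every $T$-polygon is mutation equivalent to $\Delta$ or to a polygon of width two.
\end{proposition}

\begin{proof}
Let $W$ be the least width, over all polygons in the class and all primitive directions. Choose $P$ and coordinates with $a=h(0,-1)\le b=h(0,1)$ and $a+b=W$. If $b=1$ we are done, so let $b\ge2$. Mutations at $(0,1)$ preserve $a$ and $b$, so we may assume that the top is a vertex $(v,b)$. This vertex is primitive, so after a shear $0<v<b$.

The reflection $(x,y)\mapsto(y-x,y)$ interchanges the two sides and replaces $v$ by $b-v$. Thus Lemma \ref{lem:side} applies to both sides. If both satisfy (ii), then $a=v=b-v$. Primitivity gives $(v,b)=(1,2)$, and $P=\Delta$.

Otherwise we may assume that the left side satisfies (i), which means
\[
h(-1,1)=b-v .
\]
We will derive a contradiction. Every polygon $P'$ in the class with the same right side as $P$ satisfies
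\begin{equation}\label{eq:key}
h'(-1,0)\ge W-v .
\end{equation}
Indeed, if the right side satisfies (i), then $h'(-1,0)+v$ is a width of $P'$. If it satisfies (ii), then $h'(-1,0)+v=h'(-1,0)+h'(0,-1)$ is a width of a mutation of $P'$, by Corollary \ref{cor:triangle}.

On $P$ we have $-x=(y-x)+(-y)\le(b-v)+a=W-v$. So \eqref{eq:key} forces $P$ to contain the point $(v-W,-a)$. It also contains a second point on the line $y=-a$. In case (ii) this is the end $(v+W,-a)$ of the right side. In case (i) it is $(v,-a)$, by the same argument with the sides interchanged.

Hence $(0,-1)$ belongs to the seed. Mutate there, with the sign that shears the left side. This keeps the right side and sends $(-1,1)$ to $(-1,0)$. We get $h'(-1,0)=b-v<W-v$, contradicting \eqref{eq:key}.
\end{proof}

\subsection{Polygons of width two and the classification}\label{sec:two}

Let $P$ be a $T$-polygon with $h(0,1)=h(0,-1)=1$. After mutations at $(0,1)$ and a shear, its top is the vertex $(0,1)$. The first normal $(m,p)$ on the right side has height $p$, so $mp\le2$ by \eqref{eq:drop}. This leaves three kinds of right side:
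\[
\begin{array}{c|l|l}
 & \text{seed vectors} & \text{lower end}\\ \hline
\sA & (1,2) & (4,-1)\\
\sB & (2,1) & (1,-1)\\
\sC_t\ \ (t\le2) & (1,1),\ (1,t-1) & (t,-1)
\end{array}
\]
Write $[S,S']$ for the polygon whose right side is $S$ and whose left side is the mirror image of $S'$. It exists when the sum $k$ of the $x$-coordinates of the lower ends of $S$ and $S'$ is nonnegative, and its seed then contains $k$ copies of $(0,-1)$. Clearly $[S,S']$ and $[S',S]$ are equivalent.

The normalization above only shears the two sides, so their kinds can be read from the seed beforehand. A side with one vector is $\sA$ or $\sB$, according to whether $|m|=1$ or $2$. A side with two vectors $(m,p),(m,p')$ is $\sC_{2-|p-p'|}$.

\begin{proposition}\label{prop:normal}
Every $T$-polygon is mutation equivalent to one of the ten polygons
\[
[\sA,\sC_t]\quad(-4\le t\le2),\qquad[\sC_0,\sC_0],\qquad[\sA,\sA],\qquad\Delta .
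\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:descent}, it suffices to treat the polygons $[S,S']$. All mutations below have sign $-$, so they act by $u\mapsto u+[w\wedge u]_+w$.

Start from $[\sA,\sC_t]$ and mutate $j$ times at $(0,-1)$. This turns $(1,2)$ into $(1,2-j)$. Then mutate at $(1,2-j)$. The last mutation fixes $(0,-1)$ and sends $(-1,j-1)$, which has height one for $t\le j\le2$, to $(0,1)$. So the width is again two, and we obtain the following sides.
\begin{equation}\label{eq:moves}
\begin{array}{c|c|l|l|l}
j & \text{range} & \text{right side} & \text{left side} & \text{equivalent to}\\ \hline
0 & -4\le t\le-1 & (2,7) & (-1,-2),(-1,t-1) & [\sB,\sC_{t+3}]\\
1 & -3\le t\le0 & (1,2),(1,3) & (-1,-1),(-1,t-1) & [\sC_1,\sC_{t+2}]\\
2 & -2\le t\le1 & (1,1),(1,1) & (-1,0),(-1,t-1) & [\sC_2,\sC_{t+1}]
\end{array}
\end{equation}
The only polygons not yet accounted for are $[\sA,\sB]$, $[\sC_2,\sC_{-2}]$ and $[\sB,\sB]$. The same move with $j=2$ takes $[\sA,\sB]$ to $[\sC_2,\sC_1]$. The mutation at $(-1,-1)$ takes $[\sC_0,\sC_0]$ to $[\sC_2,\sC_{-2}]$. Finally, $(m,p)\mapsto(p-m,-m)$ takes the seed of $[\sC_2,\sC_{-2}]$ to that of $[\sB,\sB]$.
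\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:polygon} and Proposition \ref{prop:normal}, there are at most ten classes. The seeds in Table \ref{tab:seeds} are the seeds of the listed $T$-polygons, so they are of $q$-Painlev\'e type. They are pairwise inequivalent: their cardinalities are $11,10,\dots,5,4,4,3$, and the two of cardinality $4$ span sublattices of index $1$ and $2$. Hence they represent all classes.

By Lemma \ref{lem:flat}, the symmetry type is $E_{n-3}^{(1)}$, up to the prime for $n=4$. The class of index $2$ contains $[\sC_0,\sC_0]$, where the vectors $\pm(1,1)$ give a root by \eqref{eq:square}. The class of index $1$ contains $[\sA,\sC_{-3}]$. There $K_\ZZ$ is spanned by $\delta$ and by the relation $(1,2)+(-1,1)+3(0,-1)=0$. The latter has square $-8$ by \eqref{eq:square}, so there is no root.
\end{proof}

\section{Cremona isometries as cluster transformations}\label{sec:cremona}

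Fix a seed of $q$-Painlev\'e type. Let $D_j$ $(j\in\ZZ/d\ZZ)$ be the components of $D^\flat$ in cyclic order. Let $G$ be the group of isometries of $\Pic(Y^\flat)$ that permute their classes.

By definition, $\Cr(R^\perp)$ consists of the isometries that preserve the canonical class and the effective monoid, for a pair with no $(-2)$-curve disjoint from $D^\flat$. On such a pair, adjunction shows that an irreducible curve orthogonal to $\delta$ is a $D_j$ or has class a multiple of $\delta$. So the $D_j$ freely generate the monoid of effective classes orthogonal to $\delta$, and $\Cr(R^\perp)\subset G$. We will embed $G^{\mathrm{op}}$ in $\Gamma_\bi$.

\subsection{The action on the Picard lattice}

By Lemmas \ref{lem:elm} and \ref{lem:flat}, a cluster transformation $\bc$ induces isomorphisms between the pairs $(Y^\flat,D^\flat)$ over corresponding points $\phi$. The pullback $\bc^*$ on Picard lattices does not depend on $\phi$. The orientation of the boundary cycle is multiplied by $\sgn(\bc)$, and
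\begin{equation}\label{eq:action}
\bc\text{ pulls }z^\alpha\text{ back to }z^{\sgn(\bc)\,\bc^*\alpha}\qquad(\alpha\in K).
\end{equation}
These statements are immediate for isomorphisms. For mutations they follow from Lemma \ref{lem:elm} and the observation after it. We obtain an anti-homomorphism $\Gamma_\bi\to G$, $\bc\mapsto\bc^*$.

\begin{lemma}\label{lem:rigid}
If $\bc\in\Gamma_\bi$ satisfies $\bc^*=1$ and $\sgn(\bc)=1$, then $\bc=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:action}, $\bc$ fixes each $\phi$, so it induces an automorphism $f$ of $Y^\flat$. This automorphism preserves each component of $D^\flat$ and the orientation, hence each branch at each node. So $f$ lifts to $Y$, preserves every $D_\rho$, and acts trivially on $\Pic(Y)$. It therefore preserves every $E_i$ and descends to $\bar Y$, where it preserves every toric divisor and every $p_i$.

It follows that $f^*z^\nu=\chi(\psi(\nu))z^\nu$ for a character $\chi$ of $\ZZ^2$ with all $\chi(w_i)=1$. Thus $\chi$ has finite order. Cluster transformations preserve the positive real points, so $\chi=1$. Finally, the injective $\phi:K\to\RR_{>0}$ are Zariski dense in $\Spec\CC[K]$.
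\end{proof}

\subsection{Reflections and flips}

We use two kinds of elements. They are defined at any seed in the class and are carried to $\bi$ by conjugation.

\paragraph*{Reflections}
If $w_i=w_j$, the transposition of $e_i$ and $e_j$ interchanges $E_i$ and $E_j$. It acts as the reflection $s_\alpha(x)=x+(x\cdot\alpha)\alpha$ in $\alpha=e_i-e_j$. In this way we also obtain the reflections in the roots
\begin{equation}\label{eq:roots}
e+e'+\sum_{i\in J}e_i,\qquad|J|=s+s',
\end{equation}
where $e$, $e'$, $e_i$ belong to $(1,s)$, $(-1,s')$, $(0,-1)$. Indeed, mutating at all $i\in J$ replaces $e$ by $e+\sum_{i\in J}e_i$, and mutating at $e'$ replaces $e'$ by $-e'$. Both new elements have image $(1,-s')$.

\paragraph*{Flips}
Suppose that $P$ has width two in the direction $u$, and choose coordinates with $u=(0,1)$. Mutate once at each seed vector $(0,\pm1)$, always shearing the right side. This interchanges the lengths of the top and the bottom, and keeps the slice $y=0$. Then apply the map $(x,y)\mapsto(x+cy,-y)$ that interchanges the ends of the left side. We recover the three slices $y=0,\pm1$ of $P$, and hence $P$.

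Return each mutated vector to its own label, and interchange the labels on any side with two vectors. The resulting element is the \emph{flip}. It has sign $-1$ and interchanges $D_u$ and $D_{-u}$. It acts on $L$ by
\begin{equation}\label{eq:flip}
x\mapsto(x\cdot\delta)F_u-x .
\end{equation}
To see this, recall that $E_i\cdot\delta=h(w_i)$. For the mutated vectors, \eqref{eq:flip} is Lemma \ref{lem:elm}. For the others, \eqref{eq:fiber} gives $F_u=E_i$, $F_u=2E_i$, and $F_u=E_i+E_j$ on sides of kind $\sA$, $\sB$, and $\sC_t$, respectively.

\medskip
Let $\Gamma'\subset\Gamma_\bi$ be generated by the reflections and flips, and let $H\subset G$ be its image. The map $\Gamma'\to H$ is injective. By Lemma \ref{lem:rigid}, it suffices to see that $\bc^*=1$ implies $\sgn(\bc)=1$ on $\Gamma'$. For $d\ge3$, the orientation is determined by the permutation of the $D_j$. For $d=2$, flips interchange the two components and reflections do not. For $d=1$ there are no flips.

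\subsection{Generation}

\begin{proposition}\label{prop:generation}
We have $H=G$.
\end{proposition}

\begin{proof}
We may assume that $P$ is one of the polygons in Proposition \ref{prop:normal}. Put $r=n-3$. Let $E$ be the exceptional curve of the vector $(-1,t-1)$ in $[\sA,\sC_t]$, of $(1,-1)$ in $[\sC_0,\sC_0]$, and of one copy of $(0,-1)$ in the other two cases. This vector has height one. So $E$ is a $(-1)$-curve on $Y^\flat$ meeting one component, say $D_0$. We have $K_\ZZ=K_E\oplus\ZZ\delta$, where $K_E=K_\ZZ\cap E^\perp$.

\medskip\noindent
\emph{Step 1: $H$ contains the reflections in all roots of $K_E$.}
For $[\sC_0,\sC_0]$, the lattice $K_E$ is spanned by one root of the form \eqref{eq:roots}. In the other cases it is the lattice in \eqref{eq:square}, with $s+s'=4$ for $[\sA,\sA]$ and $s+s'=3$ otherwise. If $r\le2$, a vector with $\ell\ne0$ has square at most $\ell^2-9\ell^2/2<-2$, so every root is of the form $e_i-e_j$. If $r\ge3$, then $K_E$ has the basis
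\[
e_2-e_1,\ \dots,\ e_r-e_{r-1},\qquad\beta=e+e'+e_1+\dots+e_{s+s'} .
\]
These are simple roots of type $A_2+A_1,A_4,D_5,E_6,E_7,E_8$ for $r=3,\dots,8$, and their reflections lie in $H$.

\medskip
Now let $g\in G$. Multiplying by a flip if necessary, we may assume that $g$ permutes the $D_j$ by a rotation. The multiplications below preserve this property.

\medskip\noindent
\emph{Step 2: we may assume that $gE=E$ in $L$.}
Both classes lie in $L_1=\{x\in L\mid x\cdot\delta=1\}$. By \eqref{eq:flip}, the product of two flips with fiber classes $F,F'$ translates $L_1$ by $F-F'$.

For $[\sA,\sC_t]$ with $r\le3$, let $E'$ and $E_1,\dots,E_r$ be the curves of $(-1,1)$ and of the copies of $(0,-1)$. The fiber class $F=E+E'$ is also the class of the curve of $(1,2)$, so $E,E',E_1,\dots,E_r$ generate $L$. The right sides in the rows $j=0$ and $j=1$ of \eqref{eq:moves} give the fiber classes $2E'$ and $E'+(F-E_i)$, for any $i$. We get the translations by $E'-E$ and $E'-E_i$, which generate a group transitive on $L_1$.

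For $[\sC_0,\sC_0]$, number the four curves cyclically. The directions $(0,1)$, $(1,0)$, $(1,\pm1)$ have width two, and give the fiber classes $E_i+E_{i+1}$ and $2E_i$. The translations by their differences again generate a transitive group.

Let $r\ge4$. We first arrange that $gD_0=D_0$. For $d=1$ there is nothing to do, and for $d=2$ we use the flip. For $d\ge3$ we have $P=[\sA,\sC_t]$ with $0\le t\le2$. The flip of $P$ sends $D_{(0,-1)}$ to $D_{(0,1)}$. The flip after the move with $j=2$ sends it to the adjacent component $D_{(-1,1)}$ of $D^\flat$. So their product rotates the cycle by one step, and we can use its powers.

Now $gE-E\in K_\ZZ$, so it suffices to find in $H$ the translations by $K_E$. The root $\delta-\beta$ is of the form \eqref{eq:roots}, except for $\Delta$. There it is the sum of two such roots, hence the reflection of one in the other. In all cases $s_{\delta-\beta}\in H$, and $s_\beta s_{\delta-\beta}$ translates $L_1$ by $\beta$. The root system of $K_E$ is irreducible, so by Step 1 we can conjugate this to the translation by any root of $K_E$.

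\medskip\noindent
\emph{Step 3: $g\in H$.}
Write $gE-E=\sum a_jD_j$, and let $gD_0=D_p$. Suppose that $p\ne0$. Intersecting with the $D_j$ shows that the differences $a_{j+1}-a_j$ take exactly two values, which are consecutive integers. This is impossible, since the differences sum to zero. Hence $p=0$, so $g$ fixes every $D_j$, and $gE=E+a\delta$ for some $a$. Comparing squares gives $gE=E$.

The complement of $E$ and $\delta$ in $\Pic(Y^\flat)$ is even, unimodular and negative definite of rank $8$. It is thus the root lattice of type $E_8$, whose isometry group is its Weyl group. It contains the $D_j$ with $j\ne0$. In a finite reflection group, the pointwise stabilizer of a subset is generated by the reflections it contains \cite[Theorem 1.12]{Hum}. So $g$ is a product of reflections in roots orthogonal to $E$ and to all $D_j$. These lie in $H$ by Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
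The map $\bc\mapsto\bc^*$ is an anti-isomorphism from $\Gamma'$ onto $G$. Restrict its inverse to $\Cr(R^\perp)\subset G$. The action on $z^\alpha$ is given by \eqref{eq:action}. Since every $g\in G$ fixes $\delta$, taking $\alpha=\delta$ identifies the sign.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACGK} M.~Akhtar, T.~Coates, S.~Galkin, and A.~M. Kasprzyk, \emph{Minkowski polynomials and mutations}, SIGMA \textbf{8} (2012), 094.
\bibitem{BGM} M.~Bershtein, P.~Gavrylenko, and A.~Marshakov, \emph{Cluster integrable systems, $q$-Painlev\'e equations and their quantization}, J. High Energy Phys. (2018), no.~2, 077.
\bibitem{CLS} D.~A. Cox, J.~B. Little, and H.~K. Schenck, \emph{Toric varieties}, Amer. Math. Soc., 2011.
\bibitem{Du} J.~J. Duistermaat, \emph{Discrete integrable systems: QRT maps and elliptic surfaces}, Springer, 2010.
\bibitem{GHK} M.~Gross, P.~Hacking, and S.~Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. \textbf{2} (2015), 137--175.
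\bibitem{HK} P.~Hacking and A.~Keating, \emph{Homological mirror symmetry for log Calabi--Yau surfaces}, with an appendix by W.~Lutz, Geom. Topol. \textbf{26} (2022); arXiv:2005.05010.
\bibitem{Hum} J.~E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge Univ. Press, 1990.
\bibitem{KNP} A.~Kasprzyk, B.~Nill, and T.~Prince, \emph{Minimality and mutation-equivalence of polygons}, Forum Math. Sigma \textbf{5} (2017), e18.
\bibitem{Lutz} W.~Lutz, \emph{Mirrors to del Pezzo surfaces and the classification of $T$-polygons}, SIGMA \textbf{20} (2024), 095.
\bibitem{Miz1} Y.~Mizuno, \emph{$q$-Painlev\'e equations on cluster Poisson varieties via toric geometry}, arXiv:2008.11219.
\bibitem{Miz2} Y.~Mizuno, \emph{Cluster realization of $q$-Painlev\'e symmetries revisited}, arXiv:2612.17090.
\bibitem{Sakai} H.~Sakai, \emph{Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations}, Comm. Math. Phys. \textbf{220} (2001), 165--229.
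\end{thebibliography}

\end{document}
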